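\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Bin}{\mathrm{Bin}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the large deviation principles for super-critical
bootstrap percolation on the random graph $G_{n,p}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Torrisi, Garetto and Leonardi stated five large deviation principles for the number of
nodes that super-critical bootstrap percolation leaves inactive on $G_{n,p}$. We give a
short and elementary proof, valid for all their scaling functions. It rests on a product
formula for the law of the final size and on one estimate for binomial point probabilities,
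applied once at the beginning of the process and once at its end. In two cases with a
bounded scaling function, the original rate function must be corrected off a lattice, and
we prove the corrected statement.
\end{abstract}

\noindent\emph{MSC 2020 Subject Classification}: 05C80, 60K35, 60F10.\\
\noindent\emph{Keywords}: Bootstrap Percolation, Large Deviations, Random Graphs.

\section{Introduction}

Fix an integer $r\geq2$, a graph, and a set of active nodes, called seeds. In bootstrap
percolation one repeatedly activates every node with $r$ or more active neighbors, until
no such node is left inactive. The model comes from statistical physics \cite{CLR}. It has
been studied in depth on grids \cite{AL,Hol} and, later, on random graphs \cite{BP}.

For the Erd\H{o}s--R\'enyi graph $G_{n,p}$, Janson, {\L}uczak, Turova and Vallier
\cite{JLTV} found a critical number of seeds $a_c$, above which the final number $A^*$ of
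active nodes is $n-o(n)$ with high probability. Exponential bounds on the probability of
failure were obtained by Garetto, Leonardi and Torrisi \cite{GLT} and, using martingales
and a giant component, by Kang and Makai \cite{KM}. Angel and Kolesnik \cite{AK} computed
the large deviation rates below the threshold. Recent work of Rodionov \cite{Rod} treats
the critical window when the activation threshold varies from node to node.

Above the threshold, Torrisi, Garetto and Leonardi \cite{TGL} described the large
deviations of $(n-A^*)/f(n)$ in five theorems, which cover scaling functions $f$ ranging
from constants to multiples of $n$. Theirs is the only proof we know. It derives a tail
estimate for each regime, by means of auxiliary large deviation principles, exponential
equivalences and a subdivision of time into many blocks, and then passes from tails to
open and closed sets.

Here we obtain all five theorems from two propositions. The first gives the probability
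that the process stops early and shows that it hardly ever stops halfway. The second says
that, near the end, the point probabilities of $n-A^*$ are essentially those of a Poisson
law. Apart from the standard reformulation in Subsection \ref{sec:process}, we use only
Markov's inequality, Stirling's formula and a monotone coupling. No estimate of \cite{TGL}
is assumed. The statements are those of \cite{TGL}, with one necessary correction
(Remark \ref{rem:lattice}).

Several ingredients are borrowed. The reformulation is due to Scalia-Tomba \cite{ST} and
is related to Sellke's construction \cite{Sel}. The split into early, intermediate and late
times is that of \cite{JLTV,GLT,TGL}. The union bound over early times, with the exponent
$J(x_0)$ that it yields, appears in \cite{GLT}, and the matching lower bound in \cite{TGL}.
Product formulas such as \eqref{eq:product} are classical for the final size of an epidemic,
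see \cite{Ball}, and the conditioning step that follows it is a simple case of Harris'
inequality \cite{Har}. What we add is the treatment of all intermediate times in two
inequalities, the local estimate of Proposition \ref{prop:late}, and the common derivation
of the theorems.

Section \ref{sec:prel} sets up the model, Section \ref{sec:results} states the results and
Section \ref{sec:disc} explains them informally. The proofs are in Section \ref{sec:proofs}.
A few routine verifications are collected in the Appendix.

\section{Preliminaries}\label{sec:prel}

\subsection{The bootstrap percolation process on $G_{n,p}$}\label{sec:process}

There are $a\geq1$ seeds, chosen independently of the graph, and $N:=n-a$ other nodes.
Examine the active nodes one per time step, each time exposing the edges from the examined
node to the nodes that are still inactive. An inactive node then sees one independent
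Bernoulli$(p)$ trial per step and turns active at its $r$-th success. The process ends when
all active nodes have been examined. Prolonging the trials by fictitious ones gives the
following representation \cite[Section 2]{JLTV}. Let $Y_1,\ldots,Y_N$ be independent, with
\[
P(Y_i\leq t)=\pi(t):=P(\Bin(t,p)\geq r),\qquad q(t):=1-\pi(t),\qquad t=0,1,2,\ldots
\]
Then $A^*$ has the law of
\[
T:=\min\{t\geq0:\ a+S(t)\leq t\},\qquad\text{where}\quad S(t):=\#\{i:\ Y_i\leq t\}.
\]
We identify $A^*$ with $T$ and write $X:=n-T$. The variable $S(t)$ has law
$\Bin(N,\pi(t))$. Since $a+S(t)-t$ starts from $a$ and falls by at most one per step,
\begin{equation}\label{eq:stop}
T=a+S(T),\qquad X=\#\{i:\ Y_i>T\}.
\end{equation}
In particular, for every integer $t\geq0$,
\begin{equation}\label{eq:sandwich}
P(T=t)\ \leq\ P(S(t)=t-a)\ \leq\ P(T\leq t).
\end{equation}

\subsection{Notation and assumptions}

The dependence on $n$ is left implicit, limits refer to $n\to\infty$, and $u\sim w$ means
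$u/w\to1$. Put $d:=np$ and
\[
t_c:=\left(\frac{(r-1)!}{np^r}\right)^{1/(r-1)},\qquad
a_c:=\Big(1-\frac1r\Big)t_c,\qquad
b_c:=n\,\frac{d^{r-1}}{(r-1)!}\,\e^{-d},\qquad
\lambda:=nq(n).
\]
Our standing assumptions are those of \cite{TGL}:
\begin{equation}\label{eq:hyp}
np\to\infty,\qquad np^r\to0,\qquad a/a_c\to\alpha\in(1,\infty).
\end{equation}
Everything below is proved for an arbitrary sequence of triples $(n,p,a)$ with
$n\to\infty$ that satisfies \eqref{eq:hyp}. We may therefore pass to subsequences. We may
also replace $n$ by any $n'\sim n$, keeping $p$ and $a$: this preserves \eqref{eq:hyp} and
multiplies $t_c$ by $1+o(1)$.

\subsection{Large deviation principles}

A sequence of finite measures $\nu_n$ on $[0,\infty]$ satisfies the large deviation
principle (LDP) with speed $v\to\infty$ and lower semi-continuous rate function $I$ if
\[
\liminf\frac1v\log\nu_n(O)\geq-\inf_O I,\qquad
\limsup\frac1v\log\nu_n(C)\leq-\inf_C I
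\]
for all open $O$ and closed $C$. For random variables, $\nu_n$ is the law. Setting
$I=\infty$ on the negative half-line turns such an LDP into one on
$\mathbb R\cup\{+\infty\}$, and into one on $\mathbb R$ if $I(\infty)=\infty$. These are the
spaces used in \cite{TGL}.

\section{Main results}\label{sec:results}

For $x\geq0$ let $H(x):=1-x+x\log x$, with $H(0)=1$, and
\[
h(x):=\frac1r\Big(\alpha\Big(1-\frac1r\Big)+x\Big)^r,\qquad
J(x):=\frac r{r-1}\,h(x)\,H\Big(\frac x{h(x)}\Big).
\]
The function $J$ has a unique minimum point $x_0$, and $J(x_0)>0$ (see the Appendix).

\subsection{Large deviations}

In the three theorems below, $f=f(n)$ is positive, and each rate function equals $+\infty$
at every point of $[0,\infty]$ where no other value is given.

\begin{Theorem}\label{thm:large}
Suppose that $fd/a_c\to\infty$ and $f/n\to\ell\in[0,\infty)$. Then $X/f$ satisfies the LDP
with speed $a_c$ and rate function $I(0)=0$, $I(1/\ell)=J(x_0)$, where $1/0:=\infty$.
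\end{Theorem}

\begin{Theorem}\label{thm:mean}
Suppose that $b_c\to\infty$ and $f/b_c\to\ell\in(0,\infty)$. Then $X/f$ satisfies the LDP
with speed $b_c$ and rate function $I(x)=H(\ell x)$, $0\leq x<\infty$.
\end{Theorem}

\begin{Theorem}\label{thm:between}
Suppose that $f\to\ell\in(0,\infty]$ and $fd/a_c\to\theta\in[0,\infty)$. Let
$L:=[0,\infty)$ if $\ell=\infty$, and $L:=\{0,1/\ell,2/\ell,\ldots\}$ otherwise.

\noindent$(i)$ If $\theta=0$ and $f/b_c\to\infty$, then $X/f$ satisfies the LDP with speed
$f\log(f/b_c)$ and rate function $I(x)=x$, $x\in L$.

\noindent$(ii)$ If $\theta>0$, then $X/f$ satisfies the LDP with speed $a_c$ and rate
function $I(x)=\theta x$, $x\in L$, and $I(\infty)=J(x_0)$.
\end{Theorem}

The table shows how these contain the five theorems of \cite{TGL}. The numbers and the
symbols $\ell_4,\ell_5,\ell_5',\gamma$ are those of the arXiv technical report, to which
all our comparisons refer.

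\begin{center}
\begin{tabular}{|l|l|}
\hline
In \cite{TGL} & Here\\
\hline\hline
Theorem 3.1 & Theorem \ref{thm:large}\\
Theorem 3.3 & Theorem \ref{thm:mean}\\
Theorems 3.5 and 3.6$(ii)$ & Theorem \ref{thm:between}$(i)$, $\ell=\infty$\\
Theorem 3.6$(i)$ & Theorem \ref{thm:between}$(i)$, $\ell=\ell_4$, where
  $f\log(f/b_c)\sim\ell_4\log(1/b_c)$\\
Theorem 3.7$(i)$ & Theorem \ref{thm:between}$(ii)$, $\ell=\ell_5$, $\theta=\ell_5/\gamma$\\
Theorem 3.7$(ii)$ & Theorem \ref{thm:between}$(ii)$, $\ell=\infty$, $\theta=\ell_5'$\\
\hline
\end{tabular}
\end{center}

\begin{Remark}\label{rem:lattice}
In Theorems 3.6$(i)$ and 3.7$(i)$ of \cite{TGL}, where $f\to\ell<\infty$, the rate function
is given as a multiple of $\lceil\ell x\rceil$ for all real $x\geq0$. This cannot hold off
$L$. For $f\equiv1$ the open interval $(1/3,2/3)$ has probability zero, while that function
is finite on it. At the same speed, our rate function agrees with theirs on $L$ (and at
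$\infty$) and is infinite elsewhere. So we recover all their upper bounds, and their lower
bounds at all points where these are true.
\end{Remark}

\subsection{Tail and local asymptotics}

Set $K_0:=\max\{8(4r)^r,\ \alpha+x_0\}$.

\begin{Proposition}\label{prop:early}
Fix $K\geq K_0$.

\noindent$(i)$ $\log P(T\leq Kt_c)\sim-J(x_0)a_c$.

\noindent$(ii)$ If $y=y(n)$ satisfies $yd/t_c\to+\infty$, then
$P(T>Kt_c,\ X\geq y)\leq3\e^{-Kt_c}$ for all large $n$.
\end{Proposition}

Since $t_c=o(n)$, the event $\{T\leq Kt_c\}$ is eventually contained in $\{X>t_c\}$. Taking
$y=t_c$ and $K>J(x_0)$ therefore gives
\begin{equation}\label{eq:fail}
\log P(X>t_c)\sim-J(x_0)a_c.
\end{equation}

\begin{Proposition}\label{prop:late}
For every sequence of integers $0\leq k\leq t_c$,
\[
P(X=k)=\e^{-\lambda}\frac{\lambda^k}{k!}\ \e^{o(1+k+\lambda)}.
\]
\end{Proposition}

\section{Informal discussion}\label{sec:disc}

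By \eqref{eq:sandwich}, stopping at time $t$ requires the binomial variable $S(t)$ to take
one particular value. When $t$ is of order $t_c$, few of the $Y_i$ lie below $t$. When $t$
is close to $n$, few lie above it. In both ranges the relevant probability is thus close to
a Poisson weight, and this is why $H$ appears in $J$ as well as in Theorem \ref{thm:mean}.

An early stop leaves almost all nodes inactive and costs $J(x_0)a_c$ on the logarithmic
scale. A late stop with $k\gg\lambda$ inactive nodes costs about $k\log(k/\lambda)$, which
is about $kd$ when $k$ is of order $a_c/d$. The two costs are comparable at that order,
which explains the role of the ratio $fd/a_c$.

There is a further reason to work with point probabilities. In Theorem
\ref{thm:between}$(ii)$, the tail $P(X>xf)$ is dominated by early stops as soon as
$\theta x>J(x_0)$. Logarithmic tail estimates then no longer determine the rate at $x$,
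whereas Proposition \ref{prop:late} gives it directly.

\section{Proofs}\label{sec:proofs}

\subsection{Asymptotic relations and deviation bounds}

The following elementary consequences of \eqref{eq:hyp} are checked in the Appendix. Here
$t=t(n)$ is an integer and $\log^+:=\max\{\log,0\}$.
\begin{gather}
t_c\to\infty,\quad pt_c\to0,\quad t_c=o(n),\quad \log(n/t_c)=o(d),\quad
\log(a_c/b_c)\sim d;\label{eq:scales}\\
n\pi(t)\sim t_c\,s^r/r\quad\text{if } t/t_c\to s\in(0,\infty);\label{eq:pi}\\
\log q(t)\sim-pt\quad\text{if } pt\to\infty,\qquad\quad
nq(t)\sim\lambda\quad\text{if } n-t=O(t_c);\label{eq:q}\\
\log(\lambda/b_c)=o\big(1+\log^+(1/b_c)\big).\label{eq:lambda}
\end{gather}

\begin{Lemma}\label{lem:point}
Let $k=o(n)$ be a non-negative integer, let $0<\mu=o(n)$, and let $w\sim w'\sim\mu/n$. Then
\[
\binom Nk w^k(1-w')^{N-k}=\e^{-\mu}\frac{\mu^k}{k!}\ \e^{o(k+\mu)}.
\]
\end{Lemma}

\begin{proof}
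The number $k!\binom Nk w^k$ is a product of $k$ factors lying between $(N-k)w\sim\mu$ and
$Nw\sim\mu$. Moreover, $(N-k)\log(1-w')\sim-\mu$.
\end{proof}

By Stirling's formula, for all $\mu>0$ and integers $k\geq0$,
\begin{equation}\label{eq:stirling}
\log\Big(\e^{-\mu}\frac{\mu^k}{k!}\Big)=-\mu H(k/\mu)+O(\log(k+2)).
\end{equation}
Finally, for every integer $u\geq0$ and real $y>0$,
\begin{equation}\label{eq:chernoff}
P(T\geq u,\ X\geq y)\leq\Big(\frac{\e\,nq(u)}{y}\Big)^{y}.
\end{equation}
Indeed, by \eqref{eq:stop}, $T\geq u$ implies $X\leq Z:=\#\{i:Y_i>u\}$, and $Z$ is binomial
with mean at most $\mu:=nq(u)$. If $y>\mu$, apply Markov's inequality to $(y/\mu)^Z$, whose
mean is at most $\e^{y-\mu}$. If $y\leq\mu$, the bound is trivial.

\subsection{Proofs of Proposition \ref{prop:early} and Theorem \ref{thm:large}}

\subsubsection{Proof of Proposition \ref{prop:early}}

\noindent{\it Proof of $(i)$.}
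Let $k\geq0$ be integers with $k/t_c\to x\in[0,\infty)$. By \eqref{eq:pi},
$n\pi(a+k)\sim h(x)t_c$. Lemma \ref{lem:point} and \eqref{eq:stirling}, with
$\mu=h(x)t_c$, give
\begin{equation}\label{eq:J}
\log P(S(a+k)=k)=-h(x)H\Big(\frac x{h(x)}\Big)t_c+o(t_c)=-(J(x)+o(1))\,a_c.
\end{equation}
For $k=\lfloor x_0t_c\rfloor$ we have $a+k\leq Kt_c$ eventually, so the second inequality
in \eqref{eq:sandwich} yields the lower bound. The first inequality in \eqref{eq:sandwich}
yields
\[
P(T\leq Kt_c)\leq Kt_c\max_{0\leq k\leq Kt_c}P(S(a+k)=k).
\]
Let $k$ attain the maximum. Every subsequence has a further subsequence along which
$k/t_c$ converges, and there \eqref{eq:J} applies with $J(x)\geq J(x_0)$. As
$\log(Kt_c)=o(a_c)$, the upper bound follows.

\medskip
\noindent{\it Proof of $(ii)$.}
First let $Kt_c<t\leq n/K$, with $n$ so large that $t\geq r$ and $N\geq n/2$. Among $t$
trials choose $r$ disjoint groups of size $\lfloor t/r\rfloor\geq t/(2r)$, and ask for a
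success in each group. Since $1-\e^{-z}\geq\frac12\min\{1,z\}$ for $z\geq0$, this shows that
\[
\pi(t)\geq\big(1-\e^{-pt/(2r)}\big)^r\geq(4r)^{-r}\min\{1,(pt)^r\}.
\]
Both $n$ and $n(pt)^r=(r-1)!\,(t/t_c)^{r-1}\,t$ are at least $Kt$, and $K\geq8(4r)^r$.
Hence $N\pi(t)\geq4t$, and by \eqref{eq:sandwich} and Markov's inequality,
\[
P(T=t)\leq P(S(t)\leq t)\leq2^t\,E\big[2^{-S(t)}\big]\leq2^t\e^{-N\pi(t)/2}\leq\e^{-t}.
\]
Summing over $t$ gives $P(Kt_c<T\leq n/K)\leq2\e^{-Kt_c}$.

For the remaining times use \eqref{eq:chernoff} with $u=\lceil n/K\rceil$. Eventually
$y\geq t_c/d$, so $\log(n/y)\leq o(d)$ by \eqref{eq:scales}, while $\log q(u)\sim-d/K$ by
\eqref{eq:q}. Thus, for large $n$,
\[
P(T>n/K,\ X\geq y)\leq\e^{-yd/(2K)}\leq\e^{-Kt_c}.\tag*{$\square$}
\]

\subsubsection{Proof of Theorem \ref{thm:large}}

Fix $K\geq K_0$ and let $B:=\{T\leq Kt_c\}$. On $B$ we have $X=n-O(t_c)\sim n$. So, for
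large $n$, the event $B$ forces $X/f$ into any prescribed neighborhood of $1/\ell$. For each
$\varepsilon>0$, Proposition \ref{prop:early}$(ii)$ with $y=\varepsilon f$ shows that,
outside an event of probability at most $3\e^{-Kt_c}$, either $B$ occurs or
$X/f<\varepsilon$. Consequently, for large $n$, the law of $X/f$ gives
\begin{itemize}
\item mass $1-o(1)$ to an open set containing $0$;
\item mass at least $P(B)$ to an open set containing $1/\ell$;
\item mass at most $P(B)+3\e^{-Kt_c}$ to a closed set not containing $0$;
\item mass at most $3\e^{-Kt_c}$ to a closed set containing neither $0$ nor $1/\ell$.
\end{itemize}
Since $\log P(B)\sim-J(x_0)a_c$ and $K$ is arbitrarily large, these are all the
non-trivial bounds of the LDP. \qed

\subsection{Proofs of Proposition \ref{prop:late} and Theorems \ref{thm:mean} and
\ref{thm:between}}

\subsubsection{Proof of Proposition \ref{prop:late}}

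Put $t:=n-k$, and define $T'$ like $T$, but using only $Y_1,\ldots,Y_{N-k}$. Thus $T'$ is
the final size for the parameters $(t,p,a)$. By \eqref{eq:stop}, $T'=t$ forces
$Y_1,\ldots,Y_{N-k}\leq t$. A variable $Y_i>t$ has no effect on $S$ up to time $t$. Hence
$T=t$ if and only if exactly $k$ of the $Y_i$ exceed $t$ and the other $N-k$, on their own,
produce the stopping time $t$. This gives
\begin{equation}\label{eq:product}
P(X=k)=\binom Nk q(t)^k\,P(T'=t).
\end{equation}
Let $u:=t-\lceil2t_c\rceil$. We claim that
\begin{equation}\label{eq:rho}
(1-o(1))\,(1-q(u))^{N-k}\leq P(T'=t)\leq(1-q(t))^{N-k}.
\end{equation}
The upper bound holds because $T'=t$ forces $Y_1,\ldots,Y_{N-k}\leq t$.

For the lower bound, note that $t\sim n$. So \eqref{eq:fail} applies to $(t,p,a)$ and gives
$P(T'>u)\to1$. Let $D:=\{Y_1,\ldots,Y_{N-k}\leq u\}$. Given $D$, these variables are still
independent, and they are stochastically smaller than before, because their distribution
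function becomes $\min\{1,\pi(\cdot)/\pi(u)\}$. Lowering a $Y_i$ cannot lower $T'$, so
\[
P(T'>u\mid D)\geq P(T'>u)\to1.
\]
On $D\cap\{T'>u\}$, relation \eqref{eq:stop} gives $T'=a+(N-k)=t$. As
$P(D)=(1-q(u))^{N-k}$, this proves \eqref{eq:rho}.

By \eqref{eq:q}, $q(u)\sim q(t)\sim\lambda/n\to0$. Insert \eqref{eq:rho} in
\eqref{eq:product} and apply Lemma \ref{lem:point}, with $\mu=\lambda$, to both bounds. \qed

\subsubsection{Proof of Theorems \ref{thm:mean} and \ref{thm:between}}

We treat the two theorems together, with the notation
\begin{align*}
&\text{Case A (Theorem \ref{thm:mean}):}&&v:=b_c,&&I_0(x):=H(\ell x)\ \text{ on }
  L:=[0,\infty),\quad\theta:=0;\\
&\text{Case B (Theorem \ref{thm:between}):}&&v:=f\log(f/b_c),&&I_0(x):=x\ \text{ on } L.
\end{align*}
In both cases $I_0:=\infty$ off $L$, and $L$ is the set of finite limits of sequences $k/f$
with $k$ a non-negative integer.

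\medskip
\noindent{\it Step 1: The scales.}
We check that
\begin{equation}\label{eq:v}
v\to\infty,\qquad f+\lambda=O(v),\qquad f=o(t_c),\qquad v/a_c\to\theta.
\end{equation}
In Case A, $\lambda\sim b_c$ by \eqref{eq:lambda} and $b_c=o(a_c)$ by \eqref{eq:scales},
which suffices.

In Case B, $f=O(a_c/d)=o(t_c)$, and \eqref{eq:scales} gives
\[
\log(f/b_c)=\log(fd/a_c)+(1+o(1))\,d.
\]
If $\theta>0$, then $f/b_c\to\infty$ and $v\sim fd\sim\theta a_c$. If $\theta=0$, then
$f/b_c\to\infty$ by assumption and $v\leq(1+o(1))fd=o(a_c)$. Since $f$ is bounded away from
$0$, we have $\log^+(1/b_c)\leq\log(f/b_c)+O(1)$. So \eqref{eq:lambda} yields
\begin{equation}\label{eq:caseB}
\log(f/\lambda)\sim\log(f/b_c)\to\infty.
\end{equation}
Hence $\lambda=o(f)$ and $f=o(v)$, and \eqref{eq:v} follows.

\medskip
\noindent{\it Step 2: The measures $\nu_n:=P(X/f\in\cdot\,,\ X\leq t_c)$ satisfy the LDP
with speed $v$ and rate function $I_0$.}
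Let $k\geq0$ be integers with $k/f\to x\in L$. By \eqref{eq:v}, $k\leq t_c$ eventually and
$k+\lambda=O(v)$. Proposition \ref{prop:late} and \eqref{eq:stirling} then give
\begin{equation}\label{eq:local}
\log P(X=k)=-\lambda H(k/\lambda)+o(v)=-(I_0(x)+o(1))\,v.
\end{equation}
In Case A the last equality is the continuity of $H$. In Case B it follows from
\eqref{eq:caseB} and
\[
\lambda H(k/\lambda)=k\log(f/\lambda)+\big[k\log(k/f)-k+\lambda\big],
\]
where the bracket is $O(f)=o(v)$. Every $x\in L$ is the limit of some such sequence $k/f$,
so \eqref{eq:local} proves the lower bound for open sets.

Now let $C$ be closed and $M>0$. The set $C\cap[0,M]$ contains at most $Mf+1=\e^{o(v)}$
points $k/f$. Applying \eqref{eq:local} to the most likely of them, along subsequences on
which it converges, we get
\[
\limsup\frac1v\log\nu_n(C\cap[0,M])\leq-\inf_C I_0.
\]
By \eqref{eq:chernoff} with $u=n-\lceil t_c\rceil$, and by \eqref{eq:q}, for large $n$
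\[
\frac1v\log\nu_n((M,\infty])\leq-\frac{Mf}{v}\log\frac{Mf}{3\lambda}.
\]
The right side tends to $-M\ell\log(M\ell/3)$ in Case A and to $-M$ in Case B. Letting
$M\to\infty$ proves the upper bound for $C$.

\medskip
\noindent{\it Step 3: Conclusion.}
The law of $X/f$ is $\nu_n+\nu_n'$, where $\nu_n':=P(X/f\in\cdot\,,\ X>t_c)$. By
\eqref{eq:fail}, $\nu_n'$ has total mass $\e^{-(J(x_0)+o(1))a_c}$.

If $\theta=0$, then $v=o(a_c)$ and $\nu_n'$ is negligible at speed $v$. This proves
Theorems \ref{thm:mean} and \ref{thm:between}$(i)$.

If $\theta>0$, then $v\sim\theta a_c$, so $\nu_n$ has rate function $\theta I_0$ at speed
$a_c$. Since $t_c/f\to\infty$, for large $n$ an open set containing $\infty$ carries all
the mass of $\nu_n'$, and a closed set not containing $\infty$ carries none. Adding $\nu_n'$
therefore changes the rate function only at $\infty$, where it becomes $J(x_0)$. This proves
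Theorem \ref{thm:between}$(ii)$. \qed

\section{Appendix}

\subsection{Proofs of \eqref{eq:scales}--\eqref{eq:lambda}}

We have $t_c\to\infty$ because $np^r\to0$. The identities $(pt_c)^{r-1}=(r-1)!/d$ and
$n/t_c=d/(pt_c)$ show that $pt_c\to0$ and that $n/t_c$ is a constant multiple of
$d^{r/(r-1)}$. Also $\log(n/b_c)\sim d$ by definition. This proves \eqref{eq:scales}.

The ratio $P(\Bin(t,p)=j+1)/P(\Bin(t,p)=j)$ equals $\frac{(t-j)p}{(j+1)(1-p)}$. So if
$t\to\infty$ and $pt\to0$, the term $j=r$ dominates $\pi(t)$, and $\pi(t)\sim(pt)^r/r!$.
Together with $n(pt_c)^r/r!=t_c/r$, this gives \eqref{eq:pi}. If $pt\to\infty$, the term
$j=r-1$ dominates $q(t)$, and
\[
q(t)\sim\frac{(pt)^{r-1}}{(r-1)!}\,(1-p)^t.
\]
Since $p\to0$ and $pt_c\to0$, this gives \eqref{eq:q}. For $t=n$ it also gives
$\log(\lambda/b_c)=O(pd)+o(1)$. When $d\leq3\log n$, we have $pd=d^2/n=o(1)$. When
$d>3\log n$ and $n$ is large, we have $\log(1/b_c)\geq d/2$, so $pd=o(\log(1/b_c))$. This
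proves \eqref{eq:lambda}.

\subsection{The minimum of $J$}

The inequality $s^r/r\geq s-(1-1/r)$, at $s=\alpha(1-1/r)+x$, shows that $h(x)>x$, because
$\alpha>1$. Hence $J$ is positive. It is continuous and tends to infinity, so it attains a
positive minimum. Moreover,
\[
\Big(1-\frac1r\Big)J(x)=\sup_{0<z<1}\big\{(1-z)h(x)+x\log z\big\},
\]
and for $x>0$ the supremum is attained at $z=x/h(x)$. Each expression in braces is strictly
convex in $x$. So $J$ is strictly convex and its minimum point is unique.

\end{document}
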